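\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Cl}{Cl}
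\DeclareMathOperator{\coh}{coh}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RsHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\K}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\twist}{\mathsf{Twist}_X}

\begin{document}
\title{\textsc{Noncommutative Twists Beyond the Cohen--Macaulay Case}}
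\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a crepant contraction $X\to Y$ with a tilting bundle, Donovan and Wemyss attach a sheaf of algebras $\cD$ on $Y$, a complex $\cE$ on $X$, and a twist functor. They prove that the twist is an autoequivalence if $Y$ has hypersurface singularities, $\cD$ is Cohen--Macaulay, and $\cE$ is perfect. We show that for all $3$-folds, and over compound Du Val bases of every dimension, perfectness of $\cE$ alone is necessary and sufficient. Over compound Du Val bases we also determine when $\cE$ is perfect: this happens exactly when a symmetry condition holds in codimension two and one exceptional divisor class is $\mathbb{Q}$-Cartier. In particular, the twist is an autoequivalence on every minimal model of such a base. In contrast, in each dimension at least four we construct a crepant resolution of a cubic hypersurface for which the twist is not an equivalence.
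\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A crepant contraction is expected to leave a trace in the symmetries of the derived category, and noncommutative algebra has proved an effective way to find it. Let $f\colon X\to Y$ be a crepant contraction of $d$-folds, equipped with a relative tilting bundle $\cV$ having $\cO_X$ as a summand, and let $Z\subset Y$ be the locus over which $f$ is not an isomorphism. Donovan and Wemyss \cite{DW} construct a sheaf of algebras $\cD$ supported on $Z$, a corresponding complex $\cE$ on $X$, and a functor $\twist$ fitting into a triangle
\[
f^{-1}\bR f_*\RsHom_X(\cE,a)\Lo_{f^{-1}\cD}\cE\to a\to\twist(a)\to.
\]
Their main theorem \cite[5.7]{DW} shows that $\twist$ is an autoequivalence of $\Db(\coh X)$ under three hypotheses: $Y$ has hypersurface singularities along $Z$, the sheaf $\cD$ is Cohen--Macaulay, and $\cE$ is perfect. Given the first, the other two say that $\cD$ is relatively spherical.

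This has since been extended in several ways. Godinho \cite{G1} removes the hypersurface hypothesis when $\cD$ is perfect and relatively spherical. In \cite{G2} she treats finite-dimensional perfect quotients of Gorenstein orders which are self-injective or have finite global dimension, and shows that in dimensions two and three it is then enough for the kernel to be idempotent. Zhang \cite{Zhang} obtains further autoequivalences by replacing $\cD$ with longer truncations of the derived contraction algebra.

Whenever these results apply to $\twist$ itself, $\cD$ is Cohen--Macaulay. This fails in very simple cases. The $3$-fold $uv=x^2y$ has three crepant resolutions, and in two of them the exceptional locus is the union of a surface and a curve. For those two, $\cD$ is neither Cohen--Macaulay nor relatively spherical \cite[6.4]{DW}. We will see that $\twist$ is nevertheless an autoequivalence on all three.

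Perfectness of $\cE$ is always necessary, so the best possible statement would be that it is also sufficient. We do the following.
\begin{itemize}
\item We prove this statement when $d\leq 3$, for arbitrary Gorenstein singularities, and in every dimension under a lower bound on the depth of $\cD$.
\item We prove it in every dimension when $Y$ has compound Du Val singularities, and there we replace perfectness by two explicit geometric conditions.
\item We disprove it in every dimension $d\geq 4$, with $X$ smooth and $Y$ a hypersurface.
\end{itemize}
The theorems below are stated in the setting of \ref{global setup}, which includes that of \cite[5.7]{DW}.

\subsection{When Perfectness Suffices}
The first result places no restriction on the fibres of $f$.

\begin{thm}[=\ref{depth thm}]\label{depth intro}
If $\twist$ is an autoequivalence of $\Db(\coh X)$, then $\cE$ is perfect. Conversely, $\twist$ is an autoequivalence in each of the following cases.
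\begin{enumerate}
\item $\cE$ is perfect, and $\depth\cD_z\geq d-3$ for all closed points $z\in Z$.
\item $X$ is smooth, and $\dim\cO_{Y,y}\leq 2\depth\cD_y+3$ for all points $y\in Z$.
\end{enumerate}
In particular, if $d\leq 3$, then $\twist$ is an autoequivalence if and only if $\cE$ is perfect.
\end{thm}

Under the three hypotheses of \cite[5.7]{DW} the depth of $\cD_z$ is $d-2$ or $d-3$ \cite[4.8]{DW}, so all the autoequivalences obtained there fall under (1).

\subsection{A Geometric Criterion}
Our main result assumes nothing about $\cD$ or $\cE$. It uses the class $c_1(\cE)\in\Cl(X)$, which is a combination of exceptional divisors, and the following notion: $\cV$ is \emph{balanced} if, at each point $y\in Z$ of codimension two in $Y$, the syzygy of $(f_*\cV)_y$ lies in $\add (f_*\cV)_y$. This is automatic when $X$ is regular in codimension two. In characteristic zero it says that a set of vertices in a Dynkin diagram is symmetric; see \ref{Dynkin}.

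\begin{thm}[=\ref{main thm}]\label{main intro}
Suppose either that $Y$ has compound Du Val singularities along $Z$, with $d$ arbitrary, or that $d=3$ and $X$ has only isolated hypersurface singularities. Then the following are equivalent.
\begin{enumerate}
\item $\twist$ is an autoequivalence of $\Db(\coh X)$.
\item $\cE$ is perfect.
\item $\cV$ is balanced, and $c_1(\cE)$ is $\mathbb{Q}$-Cartier.
\end{enumerate}
\end{thm}

\begin{cor}[=\ref{main cor}]
The functor $\twist$ is an autoequivalence in each of the following cases, in any dimension.
\begin{enumerate}
\item $Y$ has compound Du Val singularities along $Z$, and $X$ is $\mathbb{Q}$-factorial and regular in codimension two.
\item The characteristic is zero, $X$ is smooth, $Y$ has hypersurface singularities along $Z$, and the fibres of $f$ have dimension at most one.
\end{enumerate}
\end{cor}

For comparison, \cite[6.5]{DW} treats smooth $3$-folds with a single curve in each exceptional fibre.

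\subsection{Failure in Higher Dimension}
Once $d\geq 4$, neither the Cohen--Macaulay hypothesis nor the hypersurface hypothesis can simply be deleted from \cite[5.7]{DW}. For the latter, $T^*\PP^2$ gives an easy example \ref{Mukai}. The former is more delicate.

\begin{thm}[=\ref{Hankel thm}]\label{Hankel intro}
Let $Y\subset\mathbb{A}^5$ be the cubic hypersurface of singular $3\times 3$ Hankel matrices. There is a crepant resolution $X\to Y$, and a tilting bundle on $X$ with trivial summand, for which $\twist$ is not an equivalence. The same holds for $Y\times\mathbb{A}^n$, for all $n$.
\end{thm}

It follows that the number $3$ cannot be replaced by $4$ anywhere in \ref{depth intro}.

\begin{remark}
We do not know whether perfectness suffices for every crepant contraction with one-dimensional fibres, nor whether the coefficient $2$ in \ref{depth intro}(2) is optimal. The $t$-relatively spherical cases of \cite{G1} with $t\geq 4$ lie outside \ref{depth intro}.
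\end{remark}

\subsection{Methods}
The proof of \ref{depth intro} applies Calabi--Yau duality \cite{IR}, as \cite{G2} does for finite-dimensional quotients, but at a generic point of the locus where the twist fails to be invertible.

For \ref{main intro} the difficulty is that a hyperplane section of $X$ need not inherit perfectness of $\cE$ until the depth of $\cD$ is known to be positive. Condition (3), on the other hand, does pass to general sections. We cut down to a $3$-fold, where Dao's theorem on rigid modules over hypersurfaces \cite{Dao} yields perfectness. We then climb back up by a local Lefschetz argument in the style of \cite{SGA2, Ces}. The example in \ref{Hankel intro} is a linear section of the determinantal resolution of \cite{BLV}, with one summand of the tilting bundle mutated.

\subsection{Conventions}
The ground field $\K$ is algebraically closed, of any characteristic. Modules are right modules unless stated otherwise. We abbreviate maximal Cohen--Macaulay to MCM, and write $\add a$ and $\thick a$ for the additive and thick closures of $a$. A $\Lambda$-module $L$ is \emph{tilting} if it is perfect, $\Ext^i_\Lambda(L,L)=0$ for $i>0$, and $\Lambda\in\thick L$. A closed point $z\in Y$ is \emph{compound Du Val} (cDV) if $\widehat{\cO}_{Y,z}/(t_1,\dots,t_{d-2})$ is a rational double point for some $t_i$ in the maximal ideal.

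\section{Tilting via Depth}

In this section we bound from below the codimension in which the twist can fail to be invertible, and deduce \ref{depth intro}.

\subsection{Setting}

\begin{setup}\label{global setup}
Let $f\colon X\to Y$ be a projective birational morphism of normal varieties of dimension $d\geq 2$, with $Y$ quasi-projective and $\bR f_*\cO_X=\cO_Y$. Let $Z\subset Y$ be its non-isomorphism locus. Assume that $Y$ is Gorenstein near $Z$, and that $f$ is crepant, that is $f^!\cO_Y\cong\cO_X$. Fix a vector bundle $\cV=\cO_X\oplus\cV_0$ which is tilting over each affine open subset of $Y$.
\end{setup}

Put $\cA:=f_*\sEnd_X(\cV)$, let $\cI\subset\cA$ be the ideal generated by the idempotent of the summand $\cO_X$, and put $\cD:=\cA/\cI$. Under the equivalence $\bR f_*\RsHom_X(\cV,-)$, the object $\cE$ corresponds by definition to $\cD$, and $\twist$ to $\RsHom_\cA(\cI,-)$ \cite[3.1, 5.2]{DW}. Thus $\cE$ is perfect if and only if every stalk of $\cD$ has finite projective dimension over $\cA$. We will use that $\Supp\cD=Z$ \cite[2.16]{DW}, and that $\cA\cong\sEnd_Y(f_*\cV)$ is MCM near $Z$ \cite[2.5 and its proof]{DW}. Consequently, the stalks and completed stalks at points of $Z$ belong to the following setting.

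\begin{setup}\label{local setup}
Let $(R,\m)$ be a normal Gorenstein local ring, and $M=R\oplus M_0$ an MCM module such that $\Lambda:=\End_R(M)$ is MCM. Let $e\in\Lambda$ be the idempotent of the summand $R$, and put $I:=\Lambda e\Lambda$ and $D:=\Lambda/I$. Choose an exact sequence $0\to N\to R^n\to M\to 0$, and put $T:=\Hom_R(M,N)$.
\end{setup}

Applying $\Hom_R(M,-)$ gives an exact sequence
\begin{equation}\label{four term}
0\to T\to(e\Lambda)^n\to\Lambda\to D\to 0,
\end{equation}
whose middle map has image $I$. The support of $D$ is the non-free locus of $M$, so it lies in the singular locus and has codimension at least two. The functor $\Hom_R(M,-)$ is fully faithful, since $R$ is a summand of $M$. We write $(-)^\dagger:=\RHom_R(-,R)$. The first two parts of the next lemma are well known \cite{IR}.

\begin{lemma}\label{basics}
In the setup \ref{local setup}, the following hold.
\begin{enumerate}
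\item For any complex $a$ and any perfect complex $b$ of $\Lambda$-modules,
\[
\RHom_\Lambda(a,\Lambda)\cong a^\dagger\quad\text{and}\quad\RHom_\Lambda(a,b)\cong\RHom_\Lambda(b,a)^\dagger.
\]
\item If $L\neq 0$ is finitely generated with $\pd_\Lambda L<\infty$, then $\pd_\Lambda L=\dim R-\depth L$.
\item $\RHom_\Lambda(D,e\Lambda)=0$. For $i>0$ we have $\Ext^i_\Lambda(I,e\Lambda)=0$ and $\Ext^i_\Lambda(I,I)\cong\Ext^i_\Lambda(T,T)$.
\item Left multiplication gives an isomorphism $\Lambda\cong\End_\Lambda(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The trace form gives a bimodule map $\Lambda\to\Hom_R(\Lambda,R)=\Lambda^\dagger$. It is an isomorphism in codimension one, hence everywhere by reflexivity. The first formula follows by adjunction, for left modules as well as right. With $b^\vee:=\RHom_\Lambda(b,\Lambda)$, it gives $(b^\vee)^\dagger\cong b$, and so
$\RHom_\Lambda(b,a)^\dagger\cong(a\Lo_\Lambda b^\vee)^\dagger\cong\RHom_\Lambda(a,b)$.\\
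(2) The projective dimension is the largest $i$ with $\Ext^i_\Lambda(L,\Lambda)\neq 0$. Apply (1) and local duality.\\
(3) By (1), $\RHom_\Lambda(D,e\Lambda)\cong(De)^\dagger=0$, and the vanishing for $I$ follows. The sequence \eqref{four term} then gives $\Ext^i_\Lambda(I,I)\cong\Ext^{i+1}_\Lambda(I,T)\cong\Ext^i_\Lambda(T,T)$.\\
(4) Since $I^2=I$ we have $\Hom_\Lambda(I,D)=0$, so $\End_\Lambda(I)=\Hom_\Lambda(I,\Lambda)$. This equals $\Lambda$, because $\Ext^i_\Lambda(D,\Lambda)\cong\Ext^i_R(D,R)=0$ for $i=0,1$.
\end{proof}

\subsection{Vanishing and Generation}

\begin{prop}\label{purity}
In the setup \ref{local setup}, suppose that $\pd_\Lambda D<\infty$. If $\p$ is minimal in the support of $\bigoplus_{i>0}\Ext^i_\Lambda(I,I)$, then $\p\in\Supp D$ and
\[
\hgt\p\geq 2\depth D_\p+4.
\]
\end{prop}
\begin{proof}
Outside $\Supp D$ we have $I=\Lambda$, so $\p\in\Supp D$. Localising, we may assume that $\p=\m$. Put $c:=\dim R$ and $p:=\pd_\Lambda D=c-\depth D$. Then $p\geq 2$ and $\pd_\Lambda I=p-1$. The top Ext functor is right exact, so
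\[
\Ext^{p-1}_\Lambda(I,I)\cong I\otimes_\Lambda\Ext^{p-1}_\Lambda(I,\Lambda)\cong I\otimes_\Lambda\Ext^p_\Lambda(D,\Lambda).
\]
By \ref{basics}(3), the left module $\Ext^p_\Lambda(D,\Lambda)$ is killed by $e$, hence by $I$. As $I=I^2$, the tensor product is zero. Thus $\Delta:=\tau_{\geq 1}\RHom_\Lambda(I,I)$ has cohomology only in degrees $1,\dots,p-2$. By the choice of $\p$, this cohomology is non-zero and has finite length.

By \ref{basics}(4) there is a triangle $\Lambda\to\RHom_\Lambda(I,I)\to\Delta\to$, and by \ref{basics}(1) its dual has the form
\[
\Delta^\dagger\to\RHom_\Lambda(I,I)\to\Lambda\to.
\]
Hence for $j\geq 1$ the module $H^j(\Delta)=\Ext^j_\Lambda(I,I)$ is a quotient of $H^j(\Delta^\dagger)$, which is the Matlis dual of $H^{c-j}(\Delta)$. Choose $j$ with $H^j(\Delta)\neq 0$. Then also $H^{c-j}(\Delta)\neq 0$, so both $j$ and $c-j$ are at most $p-2$. Adding, $c\leq 2(c-\depth D)-4$, as required.
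\end{proof}

\begin{prop}\label{tilting}
In the setup \ref{local setup} with $R$ complete, $I$ is a tilting module in each of the following cases.
\begin{enumerate}
\item $\pd_\Lambda D\leq 3$.
\item $D$ is perfect as a left and as a right $\Lambda$-module, and $\Ext^i_\Lambda(I,I)=0$ for $i>0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \ref{basics}(2), $\hgt\p\leq\depth D_\p+3$ for all $\p\in\Supp D$. So $\Ext^i_\Lambda(I,I)=0$ for $i>0$ by \ref{purity}. By \eqref{four term} and \ref{basics}(3), the module $T\oplus e\Lambda$ then has projective dimension at most one, and no self-extensions. Bongartz's universal extension \cite{Bongartz} makes it a summand of a tilting module.

Write $|L|$ for the number of isomorphism classes of indecomposable summands of $L$. Any tilting $\Lambda$-module $L$ has $|L|=|\Lambda|$, since derived equivalences preserve the Grothendieck group of perfect complexes. On the other hand
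\[
|T\oplus e\Lambda|=|N\oplus R|=|M|=|\Lambda|,
\]
since $\Hom_R(M,-)$ is fully faithful, and the syzygy functor is an autoequivalence of the stable category of MCM $R$-modules. Hence $T\oplus e\Lambda$ is itself tilting. As $e\Lambda=eI$ is a summand of $I$, we have $T\oplus e\Lambda\in\thick I$ by \eqref{four term}, and so $\Lambda\in\thick I$.\\
(2) By \ref{basics}(1), $I^\vee:=\RHom_\Lambda(I,\Lambda)\cong I^\dagger\cong\RHom_{\Lambda^{\mathrm{op}}}(I,\Lambda)$. This is a perfect complex of right modules, since $I$ is perfect on the left. Hence the first term of the counit triangle
\[
I^\vee\Lo_\Lambda I\to\Lambda\to C\to
\]
lies in $\thick I$. Since $\RHom_\Lambda(I,I)\cong\Lambda$, we have $\RHom_\Lambda(I,C)=0$, and so $\RHom_\Lambda(C,I)=0$ by \ref{basics}(1). The connecting map therefore vanishes, and $C$ is a summand of $\Lambda$. But $\Lambda$ is torsion-free over $R$, while $C$ is supported in $\Supp D$. So $C=0$, and $\Lambda\in\thick I$.
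\end{proof}

\subsection{Global Consequences}
The passage from stalks to $X$ is as in the proof of \cite[5.7]{DW}.

\begin{thm}\label{depth thm}
In the setup \ref{global setup}, if $\twist$ preserves $\Db(\coh X)$, then $\cE$ is perfect. Conversely, $\twist$ is an autoequivalence of $\Db(\coh X)$ in each of the following cases.
\begin{enumerate}
\item $\cE$ is perfect, and $\depth\cD_z\geq d-3$ for all closed points $z\in Z$.
\item $\cD$ is perfect as a left and as a right $\cA$-module, for instance $X$ is smooth, and $\dim\cO_{Y,y}\leq 2\depth\cD_y+3$ for all points $y\in Z$.
\end{enumerate}
\end{thm}
\begin{proof}
For a closed point $z\in Z$, let $\Lambda$ and $I$ be the completed stalks of $\cA$ and $\cI$. If $\RsHom_\cA(\cI,-)$ preserves bounded complexes, then applying it to the simple modules at $z$ shows that the minimal projective resolution of $I$ is finite. Hence $\cE$ is perfect.

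In case (1), $I$ is tilting by \ref{basics}(2) and \ref{tilting}(1). In case (2), applying \ref{purity} over $\cO_{Y,z}$ and then completing gives $\Ext^i_\Lambda(I,I)=0$ for $i>0$, so $I$ is tilting by \ref{tilting}(2). Note that if $X$ is smooth, then the stalks of $\cA$ have finite global dimension, so $\cD$ is indeed perfect on both sides.

A tilting module is also perfect over its endomorphism ring \cite{Miyashita}, which here is $\Lambda$. Thus in both cases $\cI$ is perfect on both sides, and the adjoint functors $-\Lo_\cA\cI$ and $\RsHom_\cA(\cI,-)$ preserve bounded coherent complexes. Their unit and counit are obtained by tensoring with
\[
\cA\to\RsHom_\cA(\cI,\cI)\quad\text{and}\quad\RsHom_\cA(\cI,\cA)\Lo_\cA\cI\to\cA.
\]
These are isomorphisms away from $Z$, where $\cI=\cA$. They are also isomorphisms after completing at each closed point of $Z$, where $I$ is tilting. Hence they are isomorphisms.
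\end{proof}

\section{Perfectness via Hyperplane Sections}

In this section we prove \ref{main intro}. The first subsection works in dimension three, the next two relate a contraction to its hyperplane sections, and the last combines them. We will use the following result of Iyama and Wemyss \cite[1.24(1)]{IW}: in the setup \ref{local setup},
\begin{equation}\label{End CM}
\End_\Lambda(T)\cong\End_R(N)\text{ is an MCM $R$-module.}
\end{equation}
For a bounded coherent complex $a$ on a normal scheme, $c_1(a)$ denotes the Weil divisor class of the determinant of $a$ on the regular locus.

\subsection{The Three-Dimensional Case}
The next lemma is a form of Dao's theorem \cite{Dao}, which rests on Hochster's theta invariant. We include a proof for convenience.

\begin{lemma}\label{Dao lemma}
Let $A=\K[\![x_0,\dots,x_3]\!]/(g)$ be a normal hypersurface, and let $K$ be an MCM $A$-module which is locally free on the punctured spectrum. If $c_1(K)$ is torsion and $\Ext^1_A(K,K)=0$, then $K$ is free.
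\end{lemma}
\begin{proof}
Write $K=\Cok\varphi$, where $\varphi,\psi$ are $n\times n$ matrices with $\varphi\psi=\psi\varphi=g$. Let $r$ be the rank of $K$, so that $\det\varphi$ is a unit times $g^r$. For a finitely generated $A$-module $L$, put
\[
h(L):=\len\Ext^2_A(K,L)-\len\Ext^1_A(K,L).
\]
This is the Euler characteristic of the $2$-periodic complex with terms $L^n$ whose differentials are the transposes of $\varphi$ and $\psi$. So $h$ is additive on exact sequences, and vanishes on $A$ and on modules of finite length.

Let $\p$ be a prime with $\dim A/\p=1$, and let $B$ be the normalisation of $A/\p$. This is a discrete valuation ring, and $h(A/\p)=h(B)$. Over the fraction field of $B$ the complex is exact, and $\varphi$ and $\psi$ have ranks $n-r$ and $r$. The two cohomology groups over $B$ are therefore the torsion submodules of the two cokernels. Their lengths are the valuations of the ideal of $(n-r)$-minors of $\varphi$, and of the ideal of $r$-minors of $\psi$. These two ideals coincide, by Jacobi's formula for the minors of $\psi=g\varphi^{-1}$. Thus $h(B)=0$.

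It follows that $h$ vanishes on all modules supported in codimension at least two. Modulo these, rank and $c_1$ identify the Grothendieck group of $A$ with $\mathbb{Z}\oplus\Cl(A)$ \cite[VII, \S4]{Bourbaki}. Since $h(A)=0$ and $c_1(K)$ is torsion, $h(K)=0$. Hence $\Ext^2_A(K,K)=0$. By periodicity this is the stable endomorphism ring of $K$, so $K$ is free.
\end{proof}

\begin{prop}\label{threefold}
In the setup \ref{local setup}, let $R$ be a complete three-dimensional $\K$-algebra with residue field $\K$. Let $W\to\Spec R$ be projective and birational, with $W$ normal and Gorenstein, and let $\cV$ be a tilting bundle on $W$ with $\End_W(\cV)\cong\Lambda$ as $R$-algebras. Suppose the following.
\begin{enumerate}
\item $T$ is projective over $\Lambda$ on the punctured spectrum of $R$.
\item Only finitely many singular points of $W$ lie on the closed fibre, and these are hypersurface singularities.
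\item $c_1(T\Lo_\Lambda\cV)$ is $\mathbb{Q}$-Cartier.
\end{enumerate}
Then $\pd_\Lambda T\leq 1$.
\end{prop}
\begin{proof}
Choose exact sequences $0\to K_1\to P_0\to T\to 0$ and $0\to K_2\to P_1\to K_1\to 0$ with $P_i$ finitely generated projective. Since $T$ is reflexive over $R$ it has depth at least two, so $K_1$ and $K_2$ are MCM.

\emph{Step 1: $\Ext^2_\Lambda(K_1,K_2)=0$.} Consider
\[
0\to\End_\Lambda(T)\to\Hom_\Lambda(P_0,T)\to\Hom_\Lambda(K_1,T)\to\Ext^1_\Lambda(T,T)\to 0.
\]
The first term has depth three by \eqref{End CM}, the next two have depth at least two, and the last has finite length by (1). The depth lemma forces $\Ext^1_\Lambda(T,T)=0$. Further $\Ext^i_\Lambda(T,\Lambda)\cong\Ext^i_R(T,R)=0$ for $i\geq 2$, so the connecting maps
\[
\Ext^1_\Lambda(T,T)\to\Ext^2_\Lambda(T,K_1)\to\Ext^3_\Lambda(T,K_2)\cong\Ext^2_\Lambda(K_1,K_2)
\]
are surjective. The claim follows.

\emph{Step 2: $\cK_j:=K_j\Lo_\Lambda\cV$ is an MCM sheaf.} Certainly $\cK_j$ lies in degrees $\leq 0$. Its dual $\cK_j^\vee:=\RsHom_W(\cK_j,\cO_W)$ satisfies
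\[
\RHom_W(\cV^*,\cK_j^\vee)\cong\RHom_W(\cK_j,\cV)\cong\RHom_\Lambda(K_j,\Lambda)\cong K_j^\dagger,
\]
which is concentrated in degree zero. Since $\cV^*$ is also a tilting bundle, $\cK_j^\vee$ is the derived tensor product of a module with $\cV^*$, and so it too lies in degrees $\leq 0$. As $W$ is Gorenstein, each of $\cK_j$ and $\cK_j^\vee$ is the dual of the other, so both also lie in degrees $\geq 0$. Hence both are sheaves, which proves the claim.

\emph{Step 3: $\sExt^1(\cK_1,\cK_1)=0$.} The sheaf $\cK_1$ is locally free off the closed fibre by (1), and at regular points by Step 2. By (2), it is locally free outside finitely many closed points. Thus $\sExt^q(\cK_1,\cK_2)$ has finite support for $q>0$. Also $H^3$ vanishes on coherent sheaves, since the fibres have dimension at most two. The local-to-global spectral sequence therefore gives a surjection
\[
\Ext^2_W(\cK_1,\cK_2)\to H^0(W,\sExt^2(\cK_1,\cK_2)),
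\]
and so $\sExt^2(\cK_1,\cK_2)=0$ by Step 1. The middle term of $0\to\cK_2\to P_1\otimes_\Lambda\cV\to\cK_1\to 0$ is a vector bundle, and $\cK_1$ is MCM, so this sheaf is isomorphic to $\sExt^1(\cK_1,\cK_1)$.

\emph{Step 4.} The class $c_1(\cK_1)+c_1(T\Lo_\Lambda\cV)$ is Cartier. So by (3), $c_1(\cK_1)$ is torsion on the completed local ring at each closed point of $W$, and these rings are normal by excellence. By \ref{Dao lemma}, $\cK_1$ is a vector bundle. Hence $K_1$ is perfect, and being MCM it is projective by \ref{basics}(2).
\end{proof}

\subsection{Lifting from a Hyperplane Section}\label{lifting section}
In the setup \ref{local setup}, suppose that $0\neq t\in\m$ is such that $\bar R:=R/t$ is normal. Put $\bar M:=M/tM$ and $\bar N:=N/tN$. The map $\Lambda/t\Lambda\to\End_{\bar R}(\bar M)$ is a map of reflexive $\bar R$-modules. It is an isomorphism at primes where $\bar R$ is regular, since there $R$ is regular and $M$ is free. Hence it is an isomorphism.

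Thus $(\bar R,\bar M,\bar N)$ again satisfies \ref{local setup}, with $\bar\Lambda=\Lambda/t\Lambda$. The corresponding module $\bar T:=\Hom_{\bar R}(\bar M,\bar N)$ need not equal $T/tT$. Rather, there is an exact sequence
\begin{equation}\label{T mod t}
0\to T\xrightarrow{t}T\to\bar T\to\Ext^1_R(M,N)\xrightarrow{t}\Ext^1_R(M,N).
\end{equation}
We call $t$ \emph{admissible} if $\bar R$ is normal, and $t$ lies in no non-maximal associated prime of $\Ext^1_R(M,N)$. In this case $T/tT\to\bar T$ is an isomorphism on the punctured spectrum.

\begin{prop}\label{lifting}
In the setup \ref{local setup}, let $R$ be complete with $\dim R\geq 4$, and let $t$ be admissible. If $\pd_{\bar\Lambda}\bar T\leq 1$, then $T/tT\cong\bar T$ and $\pd_\Lambda T\leq 1$.
\end{prop}
\begin{proof}
By \ref{tilting}(1) and \ref{basics}(3), $\Ext^1_{\bar\Lambda}(\bar T,\bar T)=0$. Since $R$ is complete, a projective resolution $0\to\bar P_1\to\bar P_0\to\bar T\to 0$ lifts to a map $P_1\to P_0$ of projective $\Lambda$-modules. As this map is injective modulo $t$, it is injective, and $t$ is a non-zerodivisor on its cokernel $T'$. Thus $T'/tT'=\bar T$, and
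\[
\Hom_\Lambda(T',\bar T)=\End_{\bar\Lambda}(\bar T)=:E,\qquad\Ext^1_\Lambda(T',\bar T)=\Ext^1_{\bar\Lambda}(\bar T,\bar T)=0.
\]
We will show that the projection $T'\to\bar T$ factors through $T$.

Put $G:=\Hom_\Lambda(T',T)$, which is reflexive over $R$ because $T$ is. On the punctured spectrum $U$ the sequence $0\to T\to T\to\bar T\to 0$ is exact, so there is an exact sequence of coherent sheaves on $U$
\[
0\to G\xrightarrow{t}G\to E\to\Ext^1_\Lambda(T',T)\xrightarrow{t}\Ext^1_\Lambda(T',T)\to 0.
\]
A surjective endomorphism of a coherent sheaf is injective, so $0\to G\to G\to E\to 0$ is exact on $U$. Now $\depth G\geq 2$, and $\depth E=\dim R-1\geq 3$ by \eqref{End CM}. Taking cohomology on $U$ therefore gives an exact sequence
\[
G\to E\to H^2_\m(G)\xrightarrow{t}H^2_\m(G)\to 0.
\]
Put $c:=\dim R$. The module $H^2_\m(G)$ is Matlis dual to $\Ext^{c-2}_R(G,R)$. This has finite length, since by reflexivity $\hgt\p-\depth G_\p\leq c-3$ for all $\p\neq\m$. Hence $H^2_\m(G)=0$ by Nakayama's lemma, and $G\to E$ is surjective.

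Lifting the identity of $\bar T$ gives the required factorisation. So $T\to\bar T$ is surjective, and $T/tT\cong\bar T$ by \eqref{T mod t}. A minimal projective resolution of $T$ then reduces to one of $\bar T$, whence $\pd_\Lambda T\leq 1$.
\end{proof}

\subsection{Sections over cDV Points}
To apply \ref{threefold}, we must control the singularities of the sections of $X$. The proof below adapts Kov\'acs' splitting argument \cite{Kovacs}, which avoids any assumption on the characteristic.

\begin{lemma}\label{surface}
In the setup \ref{global setup}, let $z\in Z$ be closed and $R=\widehat{\cO}_{Y,z}$. Suppose that $S=R/(t_1,\dots,t_{d-2})$ is a rational double point, and write $X_R$ and $X_S$ for the base changes of $X$. Then the $t_i$ form a regular sequence in the local ring at each closed point of $X_R$, and $X_S$ is a normal surface, birational to $\Spec S$, with at worst rational double points. In particular $\dim f^{-1}(z)\leq 1$.
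\end{lemma}
\begin{proof}
Let $S^\circ$ be the punctured spectrum of $S$. It is regular, so it lies in the regular locus of $R$, and hence misses $Z=\Supp\cD$. Let $X'$ be a resolution of the closure of $S^\circ$ in $X_R$, chosen to be an isomorphism over $S^\circ$, and let $g\colon X'\to X_R$ be the induced map.

Let $\cK:=\mathbf{L}f^*S$ be the Koszul complex of the $t_i$ on $X_R$, and let $\alpha\colon\cK\to\bR g_*\cO_{X'}$ be the natural map. By crepancy, $\cO_{X_R}$ is a dualising sheaf. So applying $\RsHom(-,\cO_{X_R})[d-2]$ to $\alpha$, and using self-duality of $\cK$, gives a map $\beta\colon\bR g_*\omega_{X'}\to\cK$. Since $S$ is rational and Gorenstein, $\omega_{X'}$ has a section $\sigma$ which generates it over $S^\circ$. The composition
\[
\cK\xrightarrow{\alpha}\bR g_*\cO_{X'}\xrightarrow{\sigma}\bR g_*\omega_{X'}\xrightarrow{\beta}\cK
\]
is an element of $\End(\mathbf{L}f^*S)=\End_R(S)=S$ which is invertible on $S^\circ$. As $\dim S=2$, it is a unit. Thus $\alpha$ splits.

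It follows that $\cK$ has no cohomology in negative degrees, which gives regularity of the sequence, and shows that $X_S$ is Gorenstein. It also follows that $\cO_{X_S}\to g_*\cO_{X'}$ is a split injection, so $X_S$ is integral and birational to $X'$. The complementary summand is torsion-free of rank zero, so $\cO_{X_S}=g_*\cO_{X'}$, and $X_S$ is normal.

Finally $H^1(\cO_{X'})=0$ and $H^2(\cO_{X_S})=0$, so the finitely supported sheaf $\bR^1g_*\cO_{X'}$ vanishes by the Leray spectral sequence. Hence the singularities of $X_S$ are rational and Gorenstein, that is, rational double points.
\end{proof}

\subsection{Conditions for Equivalence}

\begin{defin}
In the setup \ref{global setup}, we call $\cV$ \emph{balanced} if, for every $y\in Z$ with $\dim\cO_{Y,y}=2$, the module $M=(f_*\cV)_y$ has its syzygy $N$ in $\add M$.
\end{defin}

At such a point $T$ is MCM, so by \ref{basics}(2)
\begin{equation}\label{balanced equiv}
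N\in\add M\iff T\text{ is projective}\iff\pd_\Lambda D<\infty.
\end{equation}
In particular $\cV$ is balanced if $X$ is regular in codimension two, since then $X\times_Y\Spec\cO_{Y,y}$ is regular. The following is our main result.

\begin{thm}\label{main thm}
In the setup \ref{global setup}, suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Every closed point of $Z$ is a cDV point of $Y$.
\item $d=3$, and $X$ has only isolated hypersurface singularities.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item $\twist$ is an autoequivalence of $\Db(\coh X)$.
\item $\cE$ is perfect.
\item $\cV$ is balanced, and $c_1(\cE)$ is $\mathbb{Q}$-Cartier.
\end{enumerate}
When they hold, $\depth\cD_z\geq d-3$ for all closed points $z\in Z$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is part of \ref{depth thm}. (2)$\Rightarrow$(3) follows from \eqref{balanced equiv}, together with the fact that the determinant of a perfect complex is a line bundle.

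Now assume (3). Fix a closed point $z\in Z$, and use the notation of \ref{local setup} over $R=\widehat{\cO}_{Y,z}$, choosing the presentation of $M$ on an affine neighbourhood of $z$. By \ref{basics}(2) and \ref{depth thm}(1), all the remaining claims follow once we show that $\pd_\Lambda T\leq 1$.

Let $\Sigma\subset\Spec R$ be the closed set where $T$ is not projective. Since $\cV$ is balanced, and completion is flat, $\Sigma$ has codimension at least three. If $d=2$, we are done. Otherwise put $\cT:=T\Lo_\Lambda\cV$ on $X_R$. By \eqref{four term},
\begin{equation}\label{det}
\det\cE\cong\det\cV\otimes\det\cT
\end{equation}
wherever $\cE$ is perfect.

\emph{Case (b).} The scheme $X_R$ is normal and Gorenstein, and its singular locus is the preimage of that of $X$. By \eqref{det}, $c_1(\cT)$ is $\mathbb{Q}$-Cartier. So \ref{threefold} applies with $W=X_R$.

\emph{Case (a).} We first choose the sections. Let $R/(t_1,\dots,t_{d-2})$ be a rational double point, so that $R$ is a hypersurface in $\K[\![x_1,x_2,x_3,t_1,\dots,t_{d-2}]\!]$. Changing the $t_i$ by elements of $\m^s$, with $s\geq 2$, changes the equation of the surface only by terms of order at least $s$. Isolated hypersurface singularities are finitely determined \cite{BGM}, so for $s\gg 0$ the surface is unchanged up to isomorphism. Fix such an $s$.

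For any such choice, the rings $R_j:=R/(t_1,\dots,t_j)$ are normal, since normality lifts from a quotient by a non-zerodivisor. By \S\ref{lifting section} each of them carries data $M_j,N_j,\Lambda_j,T_j$ as in \ref{local setup}. By prime avoidance, a coset of $\m^s$ is not covered by finitely many non-maximal primes. Hence we may adjust $t_1,\dots,t_{d-3}$ in turn so that $t_j$ is admissible for $R_{j-1}$, and vanishes on no positive-dimensional component of $\Sigma\cap\Spec R_{j-1}$. Since $\dim\Sigma\leq d-3$, the punctured spectrum $U$ of the three-dimensional ring $R_{d-3}$ then misses $\Sigma$.

Put $W:=X\times_Y\Spec R_{d-3}$, and let $F=f^{-1}(z)$ be its closed fibre. By \ref{surface}, $W$ is cut out of $X_R$ by a regular sequence. So $W$ is Gorenstein, and $\cV|_W$ is tilting with endomorphism ring $\Lambda\otimes_RR_{d-3}=\Lambda_{d-3}$. Moreover the normal surface $X_S$ is a Cartier divisor on $W$ containing every closed point, so $W$ is normal. Being connected, it is birational to $\Spec R_{d-3}$. We check the three conditions of \ref{threefold}.

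First, by admissibility $T_{d-3}$ agrees on $U$ with the restriction of $T$, and so is projective there. Second, $W$ is regular at each regular point of $X_S$, and has embedding dimension at most four at the finitely many rational double points.

For the third, some power of the line bundle $\det\cE$ on the perfect locus of $\cE$ extends to a line bundle on $X$, because $c_1(\cE)$ is $\mathbb{Q}$-Cartier. Now $W\setminus F$ lies over $U$, so it maps into this locus, and on $W\setminus F$ the object $T_{d-3}\Lo\cV|_W$ is the restriction of the vector bundle $\cT$. By \eqref{det}, some power of its determinant extends to a line bundle on $W$. Since $\dim F\leq 1$, this says that $c_1(T_{d-3}\Lo\cV|_W)$ is $\mathbb{Q}$-Cartier.

Thus $\pd T_{d-3}\leq 1$ by \ref{threefold}. Applying \ref{lifting} a total of $d-3$ times gives $\pd_\Lambda T\leq 1$.
\end{proof}

\begin{cor}\label{main cor}
In the setup \ref{global setup}, $\twist$ is an autoequivalence of $\Db(\coh X)$ in each of the following cases.
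\begin{enumerate}
\item Every closed point of $Z$ is cDV, and $X$ is $\mathbb{Q}$-factorial and regular in codimension two.
\item $\K$ has characteristic zero, $X$ is smooth, $Y$ has hypersurface singularities along $Z$, and the fibres of $f$ have dimension at most one.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Both conditions in \ref{main thm}(3) are automatic.\\
(2) Let $z\in Z$ be closed. Any divisor over $Y$ with centre $z$ has centre of codimension at least $d-1$ on the smooth variety $X$. By crepancy, the minimal log discrepancy of $Y$ at $z$ is therefore at least $d-1$. For normal hypersurfaces this invariant agrees with the Mather--Jacobian minimal log discrepancy. Ishii and Reguera \cite{IsR} show that a singular point where the latter is at least $d-1$ is cDV, a normal crossing double point, or a pinch point. The last two are not normal, so (1) applies.
\end{proof}

\begin{remark}\label{Dynkin}
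Condition \ref{main thm}(3) is easy to test. In characteristic zero, the transversal singularity along a codimension two component of $Z$ is Kleinian, and the non-free summands of $f_*\cV$ there pick out a set of vertices of its Dynkin diagram. The syzygy functor acts on the vertices by the involution $-w_0$, so $\cV$ is balanced exactly when each of these sets is invariant. In types $A_1$, $D_{2n}$, $E_7$ and $E_8$ this is no condition. The class $c_1(\cE)$ is the sum of the exceptional prime divisors, each weighted by the alternating length of $\cE$ at its generic point.
\end{remark}

\begin{example}
Neither half of \ref{main thm}(3) implies the other. In both of the following, blow up the ideal $(u,x)$ and take $\cV=\cO\oplus\cO(-1)$. For the surface $uv=x^3$, the blowup is $\mathbb{Q}$-factorial, but the syzygy functor swaps $(u,x)$ and $(u,x^2)$, so $\cV$ is not balanced. For the $3$-fold $uv=x^2y$, the only singularity of the blowup is a node $sv=xy$, so $\cV$ is balanced. However, $\cE$ is a sheaf supported on the whole exceptional divisor \cite[3.5, 3.7]{DW}. Near the node this divisor is the plane $x=v=0$, so $c_1(\cE)$ is not $\mathbb{Q}$-Cartier.
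\end{example}

\section{Counterexamples in Dimension Four}

In this section $Y=\Spec R$ is an affine Gorenstein $4$-fold and $X$ is smooth, so that $\cE$ is automatically perfect. We write $\Lambda=\End_X(\cV)$ and $I=\Lambda e\Lambda$.

\subsection{An Obstruction}

\begin{lemma}\label{obstruction}
Let $S$ be a simple $\Lambda$-module with $\Ext^2_\Lambda(S,S)\neq 0$. Suppose that there is an exact sequence
\[
0\to T_1\to(e\Lambda)^n\to I_1\to 0,
\]
where $I_1$ is a summand of $I$, and $T_1$ is a second syzygy of $S$. Then $\twist$ is not an autoequivalence of $\Db(\coh X)$, and this remains so after taking the product with any affine space.
\end{lemma}
\begin{proof}
Localise at the support of $S$. By \ref{basics}(3) and dimension shifting,
\[
\Ext^2_\Lambda(I_1,I_1)\cong\Ext^3_\Lambda(I_1,T_1)\cong\Ext^2_\Lambda(T_1,T_1)\cong\Ext^4_\Lambda(S,T_1).
\]
By \ref{basics}(1) the last group is dual to $\Hom_\Lambda(T_1,S)$, which surjects onto $\Ext^2_\Lambda(S,S)$. Hence $\Ext^2_\Lambda(I,I)\neq 0$, and this persists after adjoining polynomial variables. But if $\RHom_\Lambda(I,-)$ were an equivalence, then so would be its left adjoint $-\Lo_\Lambda I$, giving $\Ext^2_\Lambda(I,I)\cong\Ext^2_\Lambda(\Lambda,\Lambda)=0$.
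\end{proof}

In both examples below, $X$ is the total space of a rank two bundle $\cN$ on $\PP:=\PP^2$. We identify $\PP$ with the zero section, and use the same symbol for a bundle on $\PP$ and its pullback to $X$. The module $S$ will correspond to a shift of $\cO_\PP(-1)$. The Koszul resolution of the zero section has zero differentials on $\PP$, so
\begin{equation}\label{normal bundle}
H^1(\PP,\cN)\text{ is a summand of }\Ext^2_X(\cO_\PP(-1),\cO_\PP(-1)).
\end{equation}

\begin{example}\label{Mukai}
Let $B=\K[x_0,x_1,x_2,y_0,y_1,y_2]/(\sum x_iy_i)$, graded by $\deg x_i=1$ and $\deg y_i=-1$. Then $X=T^*\PP$ is the quotient of $\{x\neq 0\}\subset\Spec B$ by $\mathbb{G}_m$, and is a crepant resolution of $Y=\Spec B_0$. The local cohomology of $B$ along $(x_0,x_1,x_2)$ lies in weights $\leq -3$, so $\bR\Gamma(X,\cO(j))=B_j$ for $j\geq -2$. Hence $\cV=\cO(-1)\oplus\cO\oplus\cO(1)$ is tilting.

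Since $B_{\pm 2}=B_{\pm1}B_{\pm1}$ and $B_0/B_1B_{-1}=\K$, we have $\Lambda/I\cong\K\times\K$, which is Cohen--Macaulay. One of its two summands is the simple module $S=\RHom_X(\cV,\cO_\PP(-1))$, so a summand $I_1$ of $I$ is a first syzygy of $S$. As $H^1(\PP,\Omega^1)\neq 0$, it follows from \eqref{normal bundle} and \ref{obstruction} that $\twist$ is not an equivalence.
\end{example}

\subsection{The Hankel Cubic}
Let $\mathbb{A}^5=\Spec\K[a_0,\dots,a_4]$, and put
\[
\varphi:=\begin{pmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\\a_2&a_3&a_4\end{pmatrix},\qquad R:=\K[a]/(\det\varphi),\qquad X:=\{(x,a)\in\PP\times\mathbb{A}^5\mid\varphi x=0\}.
\]
Write $\m\subset R$ for the ideal of the origin. For $x\neq 0$ the linear map $a\mapsto\varphi x$ is surjective, since its transpose is multiplication of polynomials by a non-zero quadratic. Hence $X$ is the total space of the bundle $\cN$ defined by
\begin{equation}\label{N sequence}
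0\to\cN\to\cO^5\to\cO(1)^3\to 0.
\end{equation}
In particular $X$ is a smooth $4$-fold. It is cut out of $\PP\times\mathbb{A}^5$ by a regular section of $\cO(1)^3$, so $\omega_X\cong\cO_X$, and there is a Koszul resolution
\begin{equation}\label{Koszul}
0\to\cO(-3)\to\cO(-2)^3\to\cO(-1)^3\to\cO\to\cO_X\to 0.
\end{equation}
This shows that $\bR\Gamma(X,\cO_X)$ is the quotient of $\K[a]$ by a single cubic. The cubic is irreducible because $X$ is integral, and it has the same zeros as $\det\varphi$. So $\bR\Gamma(X,\cO_X)=R$. Thus $R$ is normal, and $f\colon X\to Y=\Spec R$ is a crepant resolution.

We next construct the tilting bundle. On $\PP$ put $\cQ:=\cO^3/\cO(-1)$, and let $q_0,q_1,q_2$ be the standard basis of $H^0(\cQ)$. Put
\[
\cU:=\cQ^*=\ker(\cO^3\to\cO(1)),
\]
and note that $\cU\cong\cQ(-1)$, since $\cQ$ has rank two and determinant $\cO(1)$. The $q_j$ have no common zero, so they define an exact sequence of vector bundles
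\begin{equation}\label{G sequence}
0\to\cO(-1)\xrightarrow{q}\cU^3\to\cG\to 0.
\end{equation}

\begin{lemma}\label{Hankel tilting}
Both $\cV':=\cO\oplus\cU\oplus\cO(-1)$ and $\cV:=\cO\oplus\cU\oplus\cG$ are tilting bundles on $X$.
\end{lemma}
\begin{proof}
We first work on $\PP$, where $\cV'$ is Beilinson's tilting bundle. Put $\cB:=\cO\oplus\cU$. Every map $\cO(-1)\to\cB$ factors through $q$. For the summand $\cU$ this holds by construction. For the summand $\cO$ it holds because each alternating matrix $(c_{jk})$ defines a map $\cQ\to\cO(1)$ sending $q_j$ to $\sum_kc_{jk}x_k$.

By \eqref{G sequence} it follows that $\Ext^i(\cG,\cB)=0$ and $\Ext^i(\cB,\cG)=0$ for $i>0$, and that $\Ext^i(\cG,\cO(-1))=0$ for $i>1$. Using \eqref{G sequence} once more, $\Ext^i(\cG,\cG)=0$ for $i>0$. Since $\cO(-1)\in\thick\cV$, the bundle $\cV$ is tilting on $\PP$.

Now let $\cF$ be either bundle. Its pullback generates, since $X\to\PP$ is affine. By \eqref{Koszul}, the pullback has no higher self-extensions provided that $H^2(\PP,\cF^*\otimes\cF(-1))=0$. As $\cF(1)$ is globally generated, $\cF^*\otimes\cF(-1)$ is a quotient of a sum of copies of $\cF^*(-2)$. So by Serre duality it suffices that $H^0(\PP,\cF(-1))=0$. This is clear for $\cO$, $\cU$ and $\cO(-1)$, and follows for $\cG$ from \eqref{G sequence}.
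\end{proof}

\begin{thm}\label{Hankel thm}
For the crepant resolution $X\to Y$ and the tilting bundle $\cV=\cO\oplus\cU\oplus\cG$, the functor $\twist$ is not an autoequivalence of $\Db(\coh X)$. The same holds for $X\times\mathbb{A}^n\to Y\times\mathbb{A}^n$, for all $n$.
\end{thm}
\begin{proof}
We verify the hypotheses of \ref{obstruction}, taking
\[
T_1:=\Hom_X(\cV,\cO(-1)),\qquad S:=\Ext^1_X(\cV,\cO(-1)),
\]
and taking $I_1$ to be the summand of $I$ consisting of the maps $\cV\to\cU$ which factor through $\add\cO_X$.

\emph{The presentation of $I_1$.} Since $\varphi$ is symmetric, $x^{\mathrm{t}}\varphi=0$ on $X$, so $\varphi$ defines a map $\cO_X^3\to\cU$. It has generic rank two and kills the subbundle $\cO(-1)$, which is therefore its kernel. Twisting \eqref{Koszul} by $\cO(1)$ gives $H^0(X,\cO(1))=\Cok\varphi$. Hence $H^0(X,\cU)$, which is the kernel of $R^3\to H^0(X,\cO(1))$, is the image of $\varphi$. In other words, every map $\cO_X\to\cU$ lifts along $\varphi$. Applying $\Hom_X(\cV,-)$ thus gives an exact sequence
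\[
0\to T_1\to(e\Lambda)^3\to I_1\to 0.
\]

\emph{The syzygies of $S$.} Applying $\Hom_X(\cV,-)$ to \eqref{G sequence} gives
\[
0\to T_1\to\Hom_X(\cV,\cU^3)\to\Hom_X(\cV,\cG)\to S\to 0.
\]
The middle terms are projective, so $T_1$ is a second syzygy of $S$.

\emph{The module $S$.} Since $\cV'$ is tilting, $S=\Ext^1_X(\cG,\cO(-1))$, and this is the cokernel of
\[
\Hom_X(\cU^3,\cO(-1))\xrightarrow{\circ q}\End_X(\cO(-1))=R.
\]
On $X$, the $i$th row of $\varphi$ descends to a map $\cQ\to\cO_X$ sending $q_j$ to $a_{i+j}$. Twisting by $\cO(-1)$, we see that the image above contains $\m$. Hence $\dim_\K S\leq 1$.

On the other hand $\RHom_\PP(\cO\oplus\cU,\cO(-1))=0$. So by \eqref{G sequence}, the complex $\RHom_X(\cV,\cO_\PP(-1)[1])$ is a one-dimensional module in degree zero, spanned by the class of \eqref{G sequence}. Restriction to the zero section maps $S$ onto it. Therefore $S$ is simple, and corresponds to $\cO_\PP(-1)[1]$.

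Finally, $H^1(\PP,\cN)$ is the cokernel of a map $\K^5\to\K^9$ by \eqref{N sequence}, so $\Ext^2_\Lambda(S,S)\neq 0$ by \eqref{normal bundle}. The result follows from \ref{obstruction}.
\end{proof}

\begin{remark}
The failure depends on the bundle, and not only on the contraction. The proof shows that $f_*\cO(-1)$ is a syzygy of $f_*\cU$. Since $R$ is a hypersurface, the syzygy functor swaps these two modules, up to free summands. So for $\cV'$ the module $T$ is projective, and the twist defined by $\cV'$ is an autoequivalence of the same category $\Db(\coh X)$, by \ref{depth thm}(1). For $\cV$, the same theorem shows that $\cD$ has depth zero at the origin.
\end{remark}

\end{document}
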